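\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Approximating Nash Equilibria in Sparse Games: \\ A Simple Proof via Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman (2014) proved that an $\varepsilon$-Nash equilibrium of an $n\times n$ game $(A,B)$ can be found in time $n^{O(\log s/\varepsilon^2)}$, where $s$ bounds the number of non-zero entries in a column of $A+B$. His proof rests on an approximate Carath\'eodory theorem for the $p$-norm with $p=\log s$. We give a short proof that bypasses this theorem. Our algorithm enumerates coordinate-wise medians of averages of columns, and Chebyshev's inequality and a union bound show that one of these medians is good enough. The algorithm is deterministic, and the bound holds in full for all $s$ and $\varepsilon$. Barman's bounds for densest subgraphs follow in the same way.

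Separately, we prove the approximate Carath\'eodory theorem itself by a single exchange step, with $2(p-1)/\varepsilon^2$ vectors in place of Barman's $4p/\varepsilon^2$.
\end{abstract}

\section{Introduction}

The approximate Carath\'eodory theorem says that points of a convex hull have short approximate descriptions, whatever the dimension. If $X$ lies in the unit ball of the $p$-norm, $2\le p<\infty$, then every $\mu\in\conv(X)$ is within distance $\varepsilon$ of an average of $O(p/\varepsilon^2)$ vectors of $X$. Barman~\cite{Barman} turned this fact into approximation algorithms. A vector with $s$ non-zero entries of bounded size has bounded $(\log s)$-norm. Hence the convex hull of $n$ such vectors has an $\varepsilon$-net of size $n^{O(\log s/\varepsilon^2)}$, and an algorithm can try every point of the net.

This note starts from the observation that these algorithms do not need the net to consist of averages, or even to lie in the convex hull. Any short list containing a coordinate-wise approximation of $\mu$ will do. We use medians of $O(\log s)$ averages, each of $O(1/\varepsilon^2)$ vectors. The proof that these form a net takes one paragraph (Theorem~\ref{thm:median}).

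\subsection*{Algorithmic Applications}

\paragraph{Approximate Nash Equilibria.} Our main purpose is a simple proof of the main result of~\cite{Barman} (Theorem~4 there, Theorem~\ref{thm:nash} here). If the columns of $A+B$ have at most $s$ non-zero entries, then an $\varepsilon$-Nash equilibrium can be found in time $n^{O(\log s/\varepsilon^2)}$. Beyond elementary probability, we use two facts: every bimatrix game has a mixed Nash equilibrium~\cite{Nash}, and rational linear programs can be solved in polynomial time~\cite{Khachiyan}.

\paragraph{Densest Subgraph.} The same net recovers Barman's additive approximations for the normalized densest $k$-subgraph problem and its bipartite variant. They run in time $n^{O(\log d/\varepsilon^2)}$ on graphs of maximum degree $d$.

\subsection{Related Work}

\paragraph{Approximate Version of Carath\'eodory's Theorem.} The theorem goes back to Maurey~\cite{Pisier}. The proof in~\cite{Barman} uses sampling, symmetrization and the Khintchine inequality. Other proofs use greedy selection~\cite{DDGS,Ivanov}, mirror descent~\cite{MPVW}, or the Frank--Wolfe method~\cite{CP}. Each of these combines an iteration with a quantitative smoothness bound for the $p$-norm, or with its dual. See~\cite{RR} for an approach through discrepancy and~\cite{Survey} for a recent survey. The direct bounds for the $\infty$-norm in~\cite{Barman,CP} do not suffice for sparse games. The first grows with the dimension, and the second requires $O(s/\varepsilon^2)$ vectors.

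\paragraph{Approximate Nash Equilibria.} Lipton, Markakis and Mehta~\cite{LMM} obtained the running time $n^{O(\log n/\varepsilon^2)}$ for general games. Alon et al.~\cite{ALSV} used nets for the convex hull of the columns of $A+B$ to treat games of low rank. Our passage from a net to an equilibrium is Barman's, which builds on the bilinear program of Mangasarian and Stone~\cite{MS}. He also notes that this step can be done by linear programming~\cite[Remark~3]{Barman}. We include the short argument in full.

\paragraph{Medians of Means.} Boosting Chebyshev's inequality by a median is a classical device~\cite{NY,JVV,AMS}. The estimate closest to ours is due to Larsen, Pagh and T\v{e}tek~\cite[Theorem~5]{LPT}, who bound high moments of a median by low moments of its arguments. Inequality~\eqref{eq:median} below could also be deduced from their theorem. What is new here, to our knowledge, is the use of medians in place of the approximate Carath\'eodory theorem.

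\subsection{Techniques}

The difficulty in Barman's theorem is to get $\log s$, and not $\log n$ or $s$, in the exponent. The route through Carath\'eodory's theorem achieves this with an inequality for the $p$-norm whose constant has the right growth in $p$. Barman explains that he avoids a coordinate-by-coordinate analysis because its union bound would bring in the dimension.

With medians, the coordinate-by-coordinate analysis works directly. Sample from a distribution on $X$ with mean $\mu$, and let $w_i$ be the probability that coordinate $i$ of a sample is non-zero. Sparsity gives $\sum_i w_i\le s$. By Chebyshev's inequality, an average of $O(1/\varepsilon^2)$ samples is inaccurate in coordinate $i$ with probability at most $w_i/8$. A median of $2r-1$ such averages is then inaccurate with probability at most $2^{-r}w_i$. Since the factor $w_i$ survives, the union bound costs $s$ in any dimension. The argument involves no $p$-norms, no moments beyond the second, and no iteration.

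\subsection{Organization}
Section~\ref{sect:notation} fixes notation. Sections~\ref{sect:median} and~\ref{sect:nash} contain the entire proof of the theorem on Nash equilibria. Section~\ref{sect:dense} treats dense subgraphs. Section~\ref{sect:exchange}, which is independent of the preceding three, proves the approximate Carath\'eodory theorem.

\section{Notation}
\label{sect:notation}
Logarithms are to base $2$. We write $\Delta^n$ for the probability simplex in $\mathbb{R}^n$, $e_i$ for the standard basis vectors, and $\one$ for the all-ones vector. Inequalities between vectors hold coordinate-wise. Following~\cite{Barman}, we call an average of $m$ vectors of a set $X$, repetitions allowed, \emph{$m$-uniform}. The \emph{median} of an odd number of vectors is taken in each coordinate separately. Inputs to algorithms are rational, and running times omit factors polynomial in their bit length.

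\section{Median Version of Carath\'eodory's Theorem}
\label{sect:median}

\begin{theorem}
\label{thm:median}
Let $X\subset[-2,2]^d$ be a finite set of vectors, each with at most $s$ non-zero entries, where $s\ge2$. For $\delta>0$, put $m=\lceil 32/\delta^2\rceil$ and $r=\lceil\log s\rceil$. Then for every $\mu\in\conv(X)$ there are $2r-1$ vectors, each $m$-uniform, whose median $u$ satisfies $\|u-\mu\|_\infty\le\delta$.
\end{theorem}

\begin{proof}
Let $v$ be a random element of $X$ with mean $\mu$, and put $w_i=\Pr(v_i\ne0)$. Then $\sum_i w_i\le s$ and $\operatorname{Var}(v_i)\le\E[v_i^2]\le4w_i$. By Chebyshev's inequality, the average $a$ of $m$ independent copies of $v$ satisfies
\begin{equation}
\label{eq:chebyshev}
\Pr(|a_i-\mu_i|>\delta)\le\frac{4w_i}{m\delta^2}\le\frac{w_i}{8}.
\end{equation}
Let $u$ be the median of $2r-1$ independent copies of $a$. If $|u_i-\mu_i|>\delta$, then at least $r$ of the copies miss $\mu_i$ by more than $\delta$ in coordinate $i$. Since $w_i^r\le w_i$, we get
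\begin{equation}
\label{eq:median}
\Pr(|u_i-\mu_i|>\delta)\le\binom{2r-1}{r}\left(\frac{w_i}{8}\right)^r\le\frac{2^{2r-1}}{8^r}\,w_i\le\frac{w_i}{2s}.
\end{equation}
These probabilities sum to at most $1/2$, so some outcome has $\|u-\mu\|_\infty\le\delta$.
\end{proof}

Let $\U_\delta(X)$ be the list of all medians of this form. An entry is specified by a sequence of $m(2r-1)$ elements of $X$, so the list has length $|X|^{m(2r-1)}$ and can be generated deterministically.

\section{Computing Approximate Nash Equilibrium}
\label{sect:nash}

\textbf{Bimatrix Games.} A game is a pair of matrices $A,B\in[-1,1]^{n\times n}$ with $n\ge2$. Mixed strategies $x,y\in\Delta^n$ give the two players the payoffs $x^TAy$ and $x^TBy$. Put $C=A+B$.

\begin{definition}[$\varepsilon$-Nash Equilibrium]
A pair $x,y\in\Delta^n$ is an $\varepsilon$-Nash equilibrium if
\[
x^TAy\ge\max_i\,(Ay)_i-\varepsilon
\qquad\text{and}\qquad
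x^TBy\ge\max_j\,(B^Tx)_j-\varepsilon.
\]
For $\varepsilon=0$ it is a Nash equilibrium.
\end{definition}

\begin{definition}[Sparsity~\cite{Barman}]
The sparsity of a game is the least integer $s\ge4$ such that no column of $C$ has more than $s$ non-zero entries.
\end{definition}

\begin{theorem}[Barman]
\label{thm:nash}
There is a deterministic algorithm that, given $\varepsilon>0$ and a game $A,B\in[-1,1]^{n\times n}$ of sparsity $s$, finds an $\varepsilon$-Nash equilibrium in time $n^{O(\log s/\varepsilon^2)}$.
\end{theorem}

Every pair of strategies is a $2$-Nash equilibrium, so assume $\varepsilon\le2$. Put $\delta=\varepsilon/2$, and let $X\subset[-2,2]^n$ be the set of columns of $C$. For a fixed $u\in\mathbb{R}^n$, consider the following linear system in $x,y\in\Delta^n$ and $\pi_1,\pi_2\in\mathbb{R}$:
\begin{equation}
Ay\le\pi_1\one,\qquad B^Tx\le\pi_2\one,\qquad Cy\ge u-\delta\one,\qquad x^Tu\ge\pi_1+\pi_2-\delta.
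\tag*{LP($u$)}
\end{equation}

\noindent\textbf{Algorithm.} Try each $u\in\U_\delta(X)$ in turn. When LP($u$) is feasible, return the pair $(x,y)$ from any solution.

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
The algorithm solves at most $n^{\lceil128/\varepsilon^2\rceil(2\lceil\log s\rceil-1)}$ linear programs, which gives the running time.

\emph{Soundness:} A solution of LP($u$) has $x^TCy\ge x^Tu-\delta\ge\pi_1+\pi_2-\varepsilon$. That is,
\[
(\pi_1-x^TAy)+(\pi_2-x^TBy)\le\varepsilon.
\]
Since $\pi_1\ge\max_i(Ay)_i$ and $\pi_2\ge\max_j(B^Tx)_j$, both terms are nonnegative. So each is at most $\varepsilon$, and $(x,y)$ is an $\varepsilon$-Nash equilibrium.

\emph{Completeness:} Let $(x,y)$ be a Nash equilibrium with payoffs $\pi_1,\pi_2$. The first two constraints hold by definition. Theorem~\ref{thm:median}, applied to $Cy\in\conv(X)$, gives $u\in\U_\delta(X)$ with $\|u-Cy\|_\infty\le\delta$. Then $Cy\ge u-\delta\one$ and $x^Tu\ge x^TCy-\delta=\pi_1+\pi_2-\delta$. Thus LP($u$) is feasible.
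\end{proof}

\begin{remark}
Medians also give the bound $n^{O(p/\varepsilon^2)}$ of~\cite[Remark~1]{Barman} when the columns of $C$ have $p$-norm at most a constant $\gamma$. Take $m=\lceil4\gamma^2/\delta^2\rceil$ and $r=\lceil p/2\rceil$. The probability in~\eqref{eq:chebyshev} is now at most $\E[v_i^2]/(4\gamma^2)$. By Jensen's inequality, the one in~\eqref{eq:median} is at most $\frac12\E[(v_i/\gamma)^{2r}]$. These bounds sum to at most $1/2$, because $\|v\|_{2r}\le\|v\|_p\le\gamma$.
\end{remark}

\section{Densest Subgraph}
\label{sect:dense}

Let $M$ be the adjacency matrix of a simple graph on $n$ vertices. For a set $S$ of $k$ vertices, let $E(S)$ be the set of edges inside $S$, and let $x_S$ be the uniform distribution on $S$. The problem NDkS asks to maximize $|E(S)|/k^2$. Its bipartite variant DkBS asks to maximize $x_S^TMx_{S'}$ over pairs $S,S'$ of $k$-element sets.

\begin{theorem}[Barman]
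On graphs with all degrees at most $d$, where $d\ge2$, both problems can be solved to additive error $\varepsilon$ in time $n^{O(\log d/\varepsilon^2)}$.
\end{theorem}

\begin{proof}
We use the relaxations and rounding of~\cite{Barman,ALSV}. Put $P=\{x\in\Delta^n: x\le\one/k\}$ and $\delta=\varepsilon/2$.

For NDkS, let $C=I+M/2$, so that $x_S^TCx_S=|E(S)|/k^2+1/k$. Theorem~\ref{thm:median} applies to the set $X$ of columns of $C$ with $s=d+1$. For each $u\in\U_\delta(X)$, maximize $x^Tu$ subject to $x\in P$ and $Cx\ge u-\delta\one$, and keep the best pair $(u,x)$. If $S$ is optimal, some $u'$ in the list has $\|u'-Cx_S\|_\infty\le\delta$, and $x_S$ is feasible for $u'$. Hence
\[
x^TCx\ge x^Tu-\delta\ge x_S^Tu'-\delta\ge x_S^TCx_S-\varepsilon.
\]
If one coordinate of $x$ lies strictly between $0$ and $1/k$, then two do, say $i$ and $j$. The function $x^TCx$ is convex in the direction $e_i-e_j$, since its leading coefficient is $2-M_{ij}>0$. So we can move along this line within $P$, to a value at least as large, until $x_i$ or $x_j$ reaches $0$ or $1/k$. After at most $n$ moves, $x$ is uniform on a set of $k$ vertices, which we return.

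For DkBS, let $X$ be the set of columns of $M$, and maximize $x^Tu$ subject to $x,y\in P$ and $My\ge u-\delta\one$. The same inequalities show that $x^TMy$ is at least the optimum minus $\varepsilon$. Replace $x$ by the uniform distribution on the $k$ largest coordinates of $My$, and then do the same for $y$ using $Mx$. Neither step decreases $x^TMy$.
\end{proof}

\section{Approximate Carath\'eodory's Theorem by One Exchange}
\label{sect:exchange}

A median need not lie in $\conv(X)$, so Theorem~\ref{thm:median} does not supply the sparse convex combinations of~\cite[Theorem~2]{Barman}. That theorem has a short proof of its own: take a best $k$-uniform approximation and try to exchange one of its vectors. The extremal choice removes the need for sampling, induction, or a global smoothness inequality.

The idea of an extremal choice followed by an exchange appears in B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{Barany}. We pick the entering vector as in the greedy proofs~\cite{DDGS,Ivanov}, and bound a second derivative in the standard way. For $p=2$ the result is the Euclidean bound of Adiprasito et al.~\cite{ABMT}.

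\begin{theorem}
\label{thm:exchange}
Let $2\le p<\infty$, and let $X\subset\mathbb{R}^d$ be a finite set of diameter $D$ in the $p$-norm. For every $\mu\in\conv(X)$ and every integer $k\ge1$, some $k$-uniform vector $\mu'$ satisfies
\[
\|\mu-\mu'\|_p\le D\sqrt{\frac{p-1}{2k}}.
\]
\end{theorem}

\begin{proof}
Translate so that $\mu=0$. Choose $v_1,\dots,v_k\in X$ whose sum $z$ has the least possible norm $N=\|z\|_p$. We may assume $N>0$. The gradient $g$ of $\|\cdot\|_p^p$ at $z$ satisfies $g^Tz=pN^p$, so $g^Tv_j\ge pN^p/k$ for some $j$. Since $0\in\conv(X)$, some $x\in X$ has $g^Tx\le0$. Put $h=x-v_j$ and $f(t)=\|z+th\|_p^p$.

We have $f'(0)=g^Th\le-pN^p/k<0$, while $f(1)\ge f(0)$ by minimality. So there is a least $\tau\in(0,1]$ with $f(\tau)=f(0)$, and $\|z+th\|_p\le N$ on $[0,\tau]$. As $p\ge2$, the function $f$ is twice continuously differentiable. On $[0,\tau]$, H\"older's inequality gives
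\[
f''(t)=p(p-1)\sum_i|z_i+th_i|^{p-2}h_i^2\le p(p-1)N^{p-2}D^2,
\]
where $0^0=1$ if $p=2$. By Taylor's theorem, $0=f(\tau)-f(0)=\tau f'(0)+\frac{\tau^2}{2}f''(\xi)$ for some $\xi\in(0,\tau)$. Therefore
\[
\frac{pN^p}{k}\le-f'(0)=\frac{\tau}{2}f''(\xi)\le\frac{p(p-1)}{2}N^{p-2}D^2.
\]
This says $N^2\le(p-1)kD^2/2$, so we can take $\mu'=z/k$.
\end{proof}

If $\gamma=\max_{x\in X}\|x\|_p$, then $D\le2\gamma$, and every positive integer $k\ge2(p-1)\gamma^2/\varepsilon^2$ gives error at most $\varepsilon$. This includes the value $4p\gamma^2/\varepsilon^2$ of~\cite[Theorem~2]{Barman}, rounded either way to a positive integer.

\end{document}
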